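\documentclass[onecolumn,prc]{revtex4}
\usepackage{amsmath}
\usepackage{bm}
\begin{document}
\title{Cosmic Ray Power Law Exponents in Interacting Gauge Theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the evaporation model of Widom, Swain and Srivastava, the cosmic ray power law exponent is the mean energy per particle of the source divided by its temperature. Ideal gases give 2.701178 for Bose statistics and 3.151374 for Fermi statistics. The calculation for interacting theories was left open. Here the exponent is defined by a positive, gauge invariant single particle spectral function, and is computed for massless scalars and spinors in any representation of the gauge group. The Fermi exponent is obtained through order $g^3$. For quarks it is $3.151374-1.47\,\alpha_s+\cdots$, a shift opposite in sign to that produced by the thermal mass alone. The Bose exponent is raised by a term of order $g^2\ln(1/g)$, which is obtained together with the complete term of order $g^2$. Asymptotic freedom therefore does restore the ideal exponents, but only logarithmically in the energy.
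\end{abstract}

\maketitle

\section{Introduction\label{intro}}

Widom, Swain and Srivastava~\cite{WSS1,WSS2} have proposed that cosmic rays evaporate from astrophysical sources, and that the slope of their energy distribution is a thermodynamic property of the source. In units $\hbar=c=k_B=1$, let $E(T)$ be the mean energy per particle at temperature $T$ and let $S(E)=\int dE/T$. Their hypothesis is that the flux obeys $\Phi\propto e^{-S}$, so that
\begin{equation}
-\frac{d\ln\Phi}{d\ln E}=\alpha(E)=\frac{E}{T}.
\label{hyp}
\end{equation}
For massless ideal gases they found $\alpha=2.701178$ (Bose) and $\alpha=3.151374$ (Fermi). Measurements can now resolve departures from these numbers. The LHAASO all particle exponents~\cite{LHAASO} are
\begin{equation}
2.7413\pm0.0004\pm0.0050\quad\text{and}\quad 3.128\pm0.005\pm0.027
\label{data}
\end{equation}
below and above the knee respectively.

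In Ref.~\cite{WSS2} it was suggested that interactions matter little because of the parton structure~\cite{Feynman} of the spectral functions, and the computation of a renormalized $\alpha(E)$ from those functions was posed as the next step. Subsequent work added a rest mass to the ideal gas~\cite{WSS3}. A later review~\cite{PS} describes the interacting calculation as possible in principle, and we know of no place where it has been done.

We do it here. Consider a massless gauge theory with coupling $g$ at zero chemical potential, with no Yukawa couplings and with quartic scalar couplings of order $g^2$. For a Dirac field or a complex scalar field with quadratic Casimir $C$ put
\begin{equation}
\lambda=\frac{g^2C}{8\pi^2}.
\end{equation}
For a $U(1)$ field $C$ is the squared charge, and for quarks $C=4/3$. Let $m$ be the one loop thermal mass, which is given by $m^2=g^2CT^2/4$ plus, for scalars, the quartic contribution. Let $m_D$ be the Debye mass. With the exponent defined in Sec.~\ref{def}, the results are
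\begin{align}
\alpha_{\rm Fermi}&=3.151374\left\{1+c_{-1}\lambda+\left[\frac{60}{7\pi}-\frac{4\pi\ln2}{3\zeta(3)}\right]\lambda\,\frac{m_D}{T}+O(g^4)\right\},
\label{mainF}\\
\alpha_{\rm Bose}&=2.701178\left\{1+\frac{m^2}{T^2}\left[\frac{\ln(2T/m)+\frac12}{4\zeta(3)}-\frac{5}{4\pi^2}\right]+c_{1}\lambda+O(g^3)\right\}.
\label{mainB}
\end{align}
The remainders may contain logarithms of $g$. The constants $c_{\pm1}$ do not depend on the theory. They are given exactly in Eq.~(\ref{const}), and their values are
\begin{equation}
c_{-1}\approx-2.20,\qquad c_1\approx-5.34 .
\label{cnum}
\end{equation}
These are statements about $E/T$ in weak coupling thermal field theory. Their application to cosmic rays rests on Eq.~(\ref{hyp}), which we adopt and do not derive.

The closest earlier field theory calculation is that of Brown and Sawyer~\cite{BS}. They obtained the order $e^2$ correlator of a massive electron and a static proton, in the form of double integrals for the weak rates in the early universe. Our spinor correlator at order $g^2$ is the massless counterpart of theirs, and is derived independently in a form whose moments can be taken. The related decays of heavy charged particles at low temperature were studied in Refs.~\cite{Czarnecki,BDH}. What is added here is the pair of exponents, along with the scalar spectrum and the order $g^3$ spinor spectrum on which they depend.

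In Sec.~\ref{reg} the regulators are reviewed and the exponent is defined. The spectral functions are computed in Sec.~\ref{spec} and the exponents in Sec.~\ref{exps}. The consequences and limitations are discussed in the concluding Sec.~\ref{conc}.

\section{Regulators and Spectral Definitions\label{reg}}

\subsection{Mathematical Details}

Let $\eta=1$ for bosons and $\eta=-1$ for fermions. The regulators of Ref.~\cite{WSS2} are
\begin{equation}
n_\eta(x)=\frac1{e^x-\eta},\qquad Z(s,\eta)=\int_0^\infty x^{s-1}n_\eta(x)\,dx,
\end{equation}
so that $Z(s,1)=\Gamma(s)\zeta(s)$ and $Z(s,-1)=(1-2^{1-s})Z(s,1)$. The ideal exponents are $\alpha_\eta=Z(4,\eta)/Z(3,\eta)$.

Frequency sums will be done with the Abel--Plana formula~\cite{NIST}. Let $z$ run over the positive integers for $\sigma=1$, and over $\frac12,\frac32,\dots$ for $\sigma=-1$. For $F$ analytic and of power growth in $\Re e\,z\geq0$,
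\begin{equation}
\sum_zF(z)-\int_0^\infty F\,dz=-\frac{1+\sigma}{4}F(0)+i\sigma\int_0^\infty\frac{F(ik)-F(-ik)}{e^{2\pi k}-\sigma}\,dk .
\label{AP}
\end{equation}
The left side is understood in dimensional regularization. The right side converges and needs no regulator.

Write $P=(a,{\bf p})$, $K=(c,{\bf k})$ and $Q=P+K$, with frequency $b=a+c$. Let $\int_{\bf p}$ denote $\int d^3p/(2\pi)^3$, dimensionally regularized. The standard integrals~\cite{BN,LV} that we need are
\begin{equation}
J(a)=\int_{\bf p}\frac1{P^2}=-\frac{|a|}{4\pi},\qquad
H(a)=\int_{\bf p}\frac1{P^4}=\frac1{8\pi|a|},\qquad
I=\int_{\bf p,k}\frac1{P^2Q^2K^2}={\rm const}-\frac{\ln(|a|+|b|+|c|)}{16\pi^2}.
\label{ints}
\end{equation}
The sum $T\sum J$ equals $T^2/12$ over Bose frequencies and $-T^2/24$ over Fermi frequencies.

\subsection{Definition of the interacting exponent\label{def}}

The propagator of a charged field $\chi$ depends on the gauge, so it cannot by itself define an exponent. When a particle leaves the plasma, something must carry its charge. We let this be a heavy pointlike absorber at rest, whose propagator is a Wilson line. The correlator is then
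\begin{equation}
{\cal G}(\tau)=\left\langle {\cal P}e^{-ig\int_0^\tau A_0\,d\tau'}\,\chi(\tau,{\bf 0})\chi^\dagger(0,{\bf 0})\right\rangle
=\int_{-\infty}^\infty W(\epsilon)\,e^{\epsilon\tau}d\epsilon,\qquad 0<\tau<1/T,
\label{corr}
\end{equation}
averaged over color and spinor components.

This correlator is gauge invariant. Inserting energy eigenstates gives $W(\epsilon)=\sum_{i,f}p_i|\langle f|\chi^\dagger|i\rangle|^2\delta(\epsilon-E_i+E_f)\geq0$, where $p_i$ is the Gibbs weight and the states $f$ contain the static charge. For $\epsilon>0$, $W$ is thus proportional to the golden rule rate at which the plasma gives up one charged quantum and an energy $\epsilon$. Particles and antiparticles have the same spectrum.

Put $\nu=2$ for spinors and $\nu=1$ for scalars. We define the density of states $D$ and the exponent by
\begin{equation}
\epsilon^{2-\nu}W(\epsilon)=\frac{T^2}{4\pi^2}D(x)\,n_\eta(x),\qquad x=\frac\epsilon T,\qquad
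\alpha=\frac{\int_0^\infty xD(x)n_\eta(x)\,dx}{\int_0^\infty D(x)n_\eta(x)\,dx}.
\label{alphadef}
\end{equation}
The extra factor $\epsilon$ for scalars is the usual Klein--Gordon normalization. Free fields give $D=x^2$, or $D=x\sqrt{x^2-m^2/T^2}$ if they have a mass $m$. The definition therefore reproduces the exponents of Refs.~\cite{WSS2,WSS3}.

Energies are measured from the vacuum mass of the absorber, as is automatic in dimensional regularization. In a confining theory this mass is ambiguous by the confinement scale $\Lambda$, which affects $\alpha$ only at order $\Lambda/T$. The remaining renormalization of ${\cal G}$ is multiplicative and cancels from $\alpha$. From now on we drop all factors in $D$ that are independent of $x$.

\section{Thermal Spectral Functions\label{spec}}

\subsection{Frequency sums}

Write
\begin{equation}
{\cal G}(\tau)=(-i)^{\nu-1}\,T\sum_ae^{ia\tau}G(a),\qquad G_0(a)=a^{\nu-1}J(a),
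\end{equation}
where $G_0$ is the free value. At order $g^2$ the gauge boson has both ends on the field line, one end on each line, or both ends on the Wilson line. We use Feynman gauge.

Since $\int_0^\tau e^{-ic\tau'}d\tau'=(1-e^{-ic\tau})/ic$, the mixed graph has the form $-T^2\sum_{a,b}v(a,b)(e^{ib\tau}-e^{ia\tau})/(b-a)$, with $v$ symmetric. The Wilson line graph multiplies the free correlator by $-T\sum_cJ(c)(1-\cos c\tau)/c^2$. The three graphs together give
\begin{equation}
\frac{\delta G(a)}{g^2C}=\Sigma(a)+2T\sum_{c\neq0}\frac{v(a,b)}c-i\tau Tv(a,a)+T\sum_{c\neq0}\frac{J(c)}{c^2}\left[G_0(b)-G_0(a)\right].
\label{graphs}
\end{equation}
The term proportional to $\tau$ comes from $c=0$. Using $2P\cdot Q=P^2+Q^2-K^2$, one has for spinors
\begin{align}
\Sigma&=-2T\sum_c\int_{\bf p,k}\frac{2a\,P\cdot Q-bP^2}{P^4Q^2K^2}=2T\sum_cc\,I-\frac{T^2}4aH(a),\nonumber\\
v&=\int_{\bf p,k}\frac{2ab-P\cdot Q}{P^2Q^2K^2}=2ab\,I-\tfrac12\left[J(b)J(c)+J(a)J(c)-J(a)J(b)\right],
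\end{align}
and for scalars
\begin{equation}
\Sigma=T\sum_c\int_{\bf p,k}\frac1{P^4}\left[\frac{(P+Q)^2}{Q^2K^2}-\frac4{K^2}\right]=2T\sum_cI-\frac{T^2}4H(a),\qquad v=(a+b)I .
\end{equation}
The terms containing $H$ are the thermal mass insertions. At this order a quartic coupling only adds to $m^2$.

We now use units $2\pi T=1$, take $a>0$, and write $G=-(a^\nu+\lambda Y)/4\pi$. The part of $G$ independent of $\tau$ has the parity of $G_0$ in $a$, and the coefficient of $\tau$ has the opposite parity. Polynomials in $a$ give terms supported at $\tau=0$ and are dropped. This removes the constant in $I$. For scalars the mode $a=0$ affects $W$ only at $\epsilon=0$, a region treated in Sec.~\ref{bose}.

Substituting Eq.~(\ref{ints}) in Eq.~(\ref{graphs}) gives
\begin{align}
Y&=\frac{m^2}{2\lambda}a^{\nu-2}+\sum_{c\neq0}q(c)L(c)+Y_R-2i\tau a^\nu\ln a,\label{Y}\\
L(c)&=\ln\frac{a+|b|+|c|}2=\ln a+\theta(c)\ln\left(1+\frac ca\right)+\theta(-b)\ln\left(1-\frac ba\right),\nonumber
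\end{align}
where
\begin{align}
\text{spinor:}\quad&q=\frac{2(a^2+b^2)}c,&&Y_R=\sum_{c>0}(-2a),\nonumber\\
\text{scalar:}\quad&q=\frac{4b}c,&&Y_R=2\ln a-\sum_{b<0}\frac{2|b|}{a+|b|}.
\end{align}
To obtain $Y_R$, pair $c$ with $-c$. For spinors the products of $J$ in $v$ give $2\min(a,c)(1-a/c)$. The Wilson line gives $-2c$ for $c<a$ and $-4a+2a^2/c$ for $c>a$. The total is $-2a$ in both ranges, so the spinor $Y_R$ is a polynomial. For scalars the Wilson line gives $-2(c-a)/c$ for $c>a$ and zero otherwise, and $2\ln a$ is the $c=0$ term of $\Sigma$.

Each sum is now split into an integral and a thermal remainder. By dimensional analysis the integrals add up to $a^\nu[\gamma\ln(\mu/a)+{\rm const}]$, with $\mu$ the renormalization scale. Here $\gamma a^\nu$ is the coefficient of $1/c$ in the paired summand at large $c$, which gives
\begin{equation}
\gamma=3\ \ \text{(spinor)},\qquad\gamma=6\ \ \text{(scalar)}.
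\end{equation}
The term $\ln a$ in $L$ multiplies $q(c)+q(-c)=8a^{\nu-1}$, so its thermal remainder is $-4a^{\nu-1}\ln a$. Including the $2\ln a$ in the scalar $Y_R$, this is $-2\nu a^{\nu-1}\ln a$ in both cases. What is left is a sum of $F_+(c)=q(c)\ln(1+c/a)$ over $c>0$, and a sum over $z=-b>0$ of
\begin{equation}
F_-(z)=-\frac{2(a^2+z^2)}{a+z}\ln\left(1+\frac za\right)\ \ \text{(spinor)},\qquad
F_-(z)=\frac{4z\ln(1+z/a)-2z}{a+z}\ \ \text{(scalar)}.
\end{equation}
Applying Eq.~(\ref{AP}), and dropping polynomials and multiples of $a^\nu$, we obtain
\begin{align}
Y={}&\gamma a^\nu\ln\frac\mu a+\frac{m^2}{2\lambda}a^{\nu-2}-2\left(\nu a^{\nu-1}+i\tau a^\nu\right)\ln a\nonumber\\
&+i\int_0^\infty\frac{F_+(ik)-F_+(-ik)}{e^{2\pi k}-1}\,dk+i\eta\int_0^\infty\frac{F_-(ik)-F_-(-ik)}{e^{2\pi k}-\eta}\,dk .
\label{Yfinal}
\end{align}

\subsection{Continuation to real energies}

Equation~(\ref{Yfinal}) is analytic and of power growth in $\Re e\,a>0$, so it is the required continuation. A term $\int d\omega\,\rho(\omega)/(ia+\omega)$ in $(-i)^{\nu-1}G$ contributes $\int d\omega\,\rho(\omega)[1+\eta n_\eta(2\pi\omega)]e^{-\omega\tau}$ to ${\cal G}$, and $W(\epsilon)$ is read off at $\omega=-\epsilon$. For the terms independent of $\tau$, and with $a=i\omega+0$,
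\begin{equation}
4\pi^2\rho=-\Re e\,(a^2+\lambda Y)\ \ \text{(spinor)},\qquad 4\pi^2\rho=\Im m\,(a+\lambda Y)\ \ \text{(scalar)}.
\end{equation}
Two contributions require care.

The first is the third term of Eq.~(\ref{Yfinal}). Its discontinuity is $\rho=(\lambda/4\pi)(\tau-\partial_\omega)(\omega^{\nu-1}|\omega|)$. Since $\tau e^{-\omega\tau}=-\partial_\omega e^{-\omega\tau}$, an integration by parts leaves only the derivative of the distribution function. The resulting relative change in $W$ is $-2\pi^2\lambda[1+\eta n_\eta(x)]$.

The second comes from $F_-(-ik)$, which contains $(\ln\xi)/\xi$ with $\xi=1-k/\omega$. On the real axis
\begin{equation}
\Re e\,\frac{\ln\xi}{\xi}=\frac12\frac{d}{d\xi}\left[\ln^2|\xi|-\pi^2\theta(-\xi)\right]={\rm P}\,\frac{\ln|\xi|}\xi+\frac{\pi^2}2\delta(\xi),
\end{equation}
where P denotes the principal value. The delta function produces a relative change $2\pi^2\lambda\eta n_\eta(x)$. These two changes add up to the constant $-2\pi^2\lambda$, which drops out of $\alpha$.

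The remaining terms give the interacting density of states for $x\gg g$,
\begin{equation}
D(x)=x^2(1-\gamma\lambda\ln x)-\frac{m^2}{2T^2}+\lambda\sum_{\sigma=\pm1}{\rm P}\!\int_0^\infty n_\sigma(y)\,{\cal K}_{\eta\sigma}(x,y)\,dy .
\label{DOS}
\end{equation}
The kernels are ${\cal K}_{\eta\sigma}(x,y)=f_{\eta\sigma}(x,y)-f_{\eta\sigma}(x,-y)$. With $\ell=\ln|1+y/x|$,
\begin{align}
f_{-+}&=2\,\frac{x^2+(x+y)^2}y\,\ell,& f_{--}&=2\,\frac{x^2+y^2}{x+y}\,\ell,\nonumber\\
f_{++}&=4x\left[\frac{x+y}y+\frac y{x+y}\right]\ell-\frac{2xy}{x+y},& f_{+-}&=0 .
\label{kern}
\end{align}
As $x\to0$ the integral in Eq.~(\ref{DOS}) is $O(\ln x)$ for spinors and $O(x)$ for scalars.

\subsection{The parton limit}

The behavior at large $x$ provides independent checks. First, $\gamma=3$ agrees with the known vacuum correlator of a static and a light quark~\cite{BG}. Next, for $y\ll x$,
\begin{equation}
{\cal K}_{-+}\simeq4y-\frac{4y^3}{3x^2},\qquad{\cal K}_{--}\simeq4y+\frac{34y^3}{3x^2},\qquad{\cal K}_{++}\simeq-\frac{46y^3}{3x^2}.
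\label{tails}
\end{equation}
For spinors the terms $4y$ integrate to $\pi^2\lambda$ and cancel $m^2/2T^2$. They must do so, since no gauge invariant operator of dimension two appears in the short distance expansion at this order.

Finally, the $1/x^2$ tail can be predicted from anomalous dimensions by the method of Caron-Huot~\cite{CH}. The free correlator contains the term $\nu\tau^{3-\nu}T^4Z(4,\eta)/4\pi^2$, which is proportional to the energy density $e_\chi$ of the field. The renormalization group multiplies it by $1+\lambda(\gamma+2\delta)\ln\tau$, where $\lambda\delta=-d\ln e_\chi/d\ln\mu^2$. The second moments of the parton splitting functions~\cite{AP}, weighted with the ideal gas energy densities, give $\delta=\frac43-\frac23\cdot\frac47=\frac{20}{21}$ for spinors and $\delta=1-\frac16=\frac56$ for scalars. This logarithm requires a tail $-2\eta\lambda(\gamma+2\delta)Z(4,\eta)/x^2$ in $D$, that is,
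\begin{equation}
\frac{103\pi^4}{180}\frac\lambda{x^2}\ \ \text{(spinor)},\qquad-\frac{46\pi^4}{45}\frac\lambda{x^2}\ \ \text{(scalar)}.
\end{equation}
Inserting Eq.~(\ref{tails}) in Eq.~(\ref{DOS}) gives exactly these values.

\section{Interacting Power Law Exponents\label{exps}}

Define the pure numbers
\begin{equation}
M_j^{\eta\sigma}={\rm P}\!\int_0^\infty\!\!\int_0^\infty x^jn_\eta(x)n_\sigma(y)\,{\cal K}_{\eta\sigma}(x,y)\,dx\,dy,\qquad j=0,1 .
\label{M}
\end{equation}
On inserting Eq.~(\ref{DOS}) in Eq.~(\ref{alphadef}), the logarithm produces derivatives of the regulators. For spinors we also include the mass term, using $m^2/2T^2=\pi^2\lambda$. The relative change in $\alpha$ is $c_\eta\lambda$, with
\begin{equation}
c_\eta=-\gamma\Big[\partial_s\ln Z(s,\eta)\Big]_{s=3}^{s=4}+\sum_\sigma\left[\frac{M_1^{\eta\sigma}}{Z(4,\eta)}-\frac{M_0^{\eta\sigma}}{Z(3,\eta)}\right]
+\frac{1-\eta}2\,\pi^2\left[\frac{Z(1,-1)}{Z(3,-1)}-\frac{Z(2,-1)}{Z(4,-1)}\right].
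\label{const}
\end{equation}
It remains to treat the scalar mass term and the scale $gT$. We use the standard hard thermal loop power counting~\cite{BP,LeBellac}. For $\epsilon\sim gT$ the leading spectral function is that of the hard thermal loop propagator. Every further loop, including one attached to the Wilson line, costs at least a factor $g$, up to logarithms. Equation~(\ref{DOS}) shows this explicitly, since its remaining terms are of size $\lambda x$ compared with $x^2$.

\subsection{Bose exponent\label{bose}}

The hard thermal loop of a scalar is just its mass. With $\hat m=m/T$, the density of states at $x\sim g$ is therefore $x\sqrt{x^2-\hat m^2}$. This region matters because the mass term in Eq.~(\ref{DOS}) makes $\int Dn_1\,dx$ diverge logarithmically at small $x$. Split the integral at $X$, with $\hat m\ll X\ll1$, and use $n_1\simeq1/x$ below $X$:
\begin{align}
\int_{\hat m}^X\sqrt{x^2-\hat m^2}\,dx&\simeq\frac{X^2}2-\frac{\hat m^2}4-\frac{\hat m^2}2\ln\frac{2X}{\hat m},\nonumber\\
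\int_X^\infty\left(x^2-\frac{\hat m^2}2\right)n_1(x)\,dx&\simeq Z(3,1)-\frac{X^2}2+\frac{\hat m^2}2\ln X .
\end{align}
The sum is $Z(3,1)-\frac12\hat m^2[\ln(2/\hat m)+\frac12]$, independent of $X$. Corrections to this matching are of order $g^3$.

The numerator of Eq.~(\ref{alphadef}) converges at small $x$ and becomes $Z(4,1)-\frac12\hat m^2Z(2,1)$. Taking the ratio, with $Z(2,1)/2Z(4,1)=5/4\pi^2$, and adding $c_1\lambda$ gives Eq.~(\ref{mainB}).

\subsection{Fermi exponent}

For spinors the integrals of Eq.~(\ref{DOS}) converge, so the correction of order $g^2$ is $c_{-1}\lambda$. There are two possible sources of a term of order $g^3$.

The first is the region $x\sim g$. There $D\sim g^2$ and $n_{-1}\simeq\frac12$, so it could contribute at order $g^3$ to the denominator of Eq.~(\ref{alphadef}). It contributes only at order $g^4$ to the numerator. In the expansion by regions~\cite{BSm}, its leading contribution is $\frac12\int_{\bf p}\int_0^\infty d\omega\,\rho(\omega,{\bf p})$, where $\rho$ is the hard thermal loop spectral function averaged over spinor components. This function is even in $\omega$ and obeys the canonical sum rule $\int_{-\infty}^\infty\rho\,d\omega=1$~\cite{LeBellac}. The frequency integral is therefore $\frac12$ for every ${\bf p}$. The momentum integral then contains no scale and vanishes, so this region first contributes at order $g^4$.

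The second source is the static mode of $A_0$, with wave number of order $m_D$, acting on spinors with $x\sim1$. Static magnetic modes are unscreened at this order and do not contribute. Up to corrections of relative order $m_D^2/T^2$, the field $A_0$ is constant over distances $1/T$. A constant $A_0$ shifts the Matsubara frequencies, and the Wilson line cancels the accompanying phase. The net effect is an imaginary chemical potential, $n_{-1}(x)\to n_{-1}(x+igA_0/T)$. For each color component $\langle A_0^2\rangle=TJ(m_D)=-Tm_D/4\pi$. Averaging the expansion to second order in $A_0$ gives
\begin{equation}
\delta(Dn_{-1})=\pi\lambda\,\frac{m_D}T\,x^2n_{-1}''(x).
\label{g3}
\end{equation}
For $x\gg1$ this is the factor $1+g^2Cm_D/8\pi T$, in agreement with the Debye correction for a static charge noted in Ref.~\cite{BS}. Two integrations by parts give the relative change in the exponent,
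\begin{equation}
\pi\lambda\frac{m_D}T\left[\frac{6Z(2,-1)}{Z(4,-1)}-\frac{2Z(1,-1)}{Z(3,-1)}\right]=\left[\frac{60}{7\pi}-\frac{4\pi\ln2}{3\zeta(3)}\right]\lambda\frac{m_D}T\approx0.313\,\lambda\frac{m_D}T .
\end{equation}
This completes the derivation of Eq.~(\ref{mainF}).

\subsection{Numerical values}

The integrals~(\ref{M}) can be evaluated by hand. Put $x=rt$, $y=ru$, $u=1-t$ and $w=t-u$. Let $h=1,\,u,\,tu$ for $\eta\sigma=--,\,-+,\,++$ respectively. The kernels are homogeneous of degree one, so
\begin{equation}
M_j^{\eta\sigma}={\rm P}\!\int_0^1t^j\,\frac{{\cal K}_{\eta\sigma}(t,u)}h\,\Psi_j(w)\,dt,\qquad
\Psi_j(w)=h\int_0^\infty r^{2+j}n_\eta(rt)n_\sigma(ru)\,dr .
\end{equation}
The functions $\Psi_j$ are smooth on $[-1,1]$. Their values and slopes at $w=\pm1$ follow in terms of $Z$ by expanding $n_\eta$ or $n_\sigma$ at small argument. Their values at $w=0,\pm\frac12$ follow by expanding in exponentials, which gives Dirichlet series with periodic or linearly growing coefficients.

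These seven data fix an interpolating polynomial $\sum_{k=0}^6p_kw^k$. The moments $\mu_k={\rm P}\!\int_0^1t^jw^k({\cal K}_{\eta\sigma}/h)\,dt$ are rational combinations of $1$ and $\pi^2$, and $M_j^{\eta\sigma}\approx\sum_kp_k\mu_k$. All the entries are listed in Table~\ref{tab}.

\begin{table}[ht]
\caption{Quadrature for Eq.~(\ref{M}). For $\eta=\sigma$ the function $\Psi_j$ is even, and odd $k$ does not contribute.\label{tab}}
\begin{ruledtabular}
\begin{tabular}{cccrrrrrrrr}
$\eta\sigma$&$j$&&$k=0$&1&2&3&4&5&6&$M_j^{\eta\sigma}$\\ \hline
$--$&0&$p_k$&1.2652&&$-0.3812$&&$-0.0076$&&0.0251&\\
&&$\mu_k$&3.1781&&1.5844&&1.1350&&0.9031&3.431\\
$--$&1&$p_k$&4.3671&&$-1.4943$&&$-0.2063$&&0.1747&\\
&&$\mu_k$&1.0057&&0.1978&&0.0921&&0.0548&4.087\\
$-+$&0&$p_k$&1.2021&$-0.3132$&$-0.1721$&0.1473&$-0.0348$&$-0.0239$&0.0170&\\
&&$\mu_k$&5.2899&$-1.2899$&2.3526&$-0.8938$&1.5843&$-0.7110$&1.2186&6.209\\
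$-+$&1&$p_k$&3.2470&$-1.3136$&$-0.5816$&0.7034&$-0.2417$&$-0.1118$&0.1014&\\
&&$\mu_k$&2.0000&0.5314&0.7294&0.3452&0.4366&0.2538&0.3100&5.512\\
$++$&0&$p_k$&1.7715&&$-0.1442$&&0.0195&&$-0.0018$&\\
&&$\mu_k$&3.6449&&0.5314&&0.1986&&0.1023&6.384\\
$++$&1&$p_k$&2.8736&&$-0.5584$&&0.0986&&$-0.0097$&\\
&&$\mu_k$&$-0.1775$&&0.0193&&0.0065&&0.0027&$-0.520$\\
\end{tabular}
\end{ruledtabular}
\end{table}

With $\zeta'(3)=-0.198126$ and $\zeta'(4)=-0.068911$, the terms of Eq.~(\ref{const}) are, in order,
\begin{equation}
c_{-1}\approx-0.907-3.657+2.366\approx-2.20,\qquad c_1\approx-2.607-2.736\approx-5.34 .
\label{split}
\end{equation}
Omitting the end slopes and interpolating with degree four changes either constant by less than $0.005$. This is an estimate of the quadrature error and not a rigorous bound.

The number $+2.366$ is what one finds by putting the thermal mass into the ideal Fermi gas. The other terms, which are of the same order in $g$, reverse its sign.

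\subsection{Energy dependence}

The coupling in Eqs.~(\ref{mainF}) and (\ref{mainB}) is evaluated at a scale of order $T$, or equivalently of order $E=\alpha T$. In QCD with $n_f$ flavors, $\lambda\simeq C/[\beta_0\ln(E/\Lambda)]$ with $\beta_0=11-\frac23n_f$. For quarks this gives
\begin{equation}
\alpha_{\rm Fermi}(E)\simeq3.151374-1.47\,\alpha_s(E)\simeq3.151374-\frac{9.24}{\beta_0\ln(E/\Lambda)} .
\label{run}
\end{equation}
The higher terms fall at least as fast as $[\ln(E/\Lambda)]^{-3/2}$ and are integrable in $\ln E$. Equation~(\ref{hyp}) then yields
\begin{equation}
\Phi(E)\propto E^{-3.151374}\left[\ln\frac E\Lambda\right]^{9.24/\beta_0}\qquad(E\to\infty).
\end{equation}
As an illustration, take $n_f=6$ and $\alpha_s=0.05$, which is typical of the PeV scale. Then $m_D=gT\sqrt{1+n_f/6}\approx1.12\,T$, and Eq.~(\ref{mainF}) gives $\alpha_{\rm Fermi}\approx3.09$.

For a scalar whose mass is due to the gauge interaction alone, $m^2=2\pi^2\lambda T^2$, and Eq.~(\ref{mainB}) becomes
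\begin{equation}
\alpha_{\rm Bose}\simeq2.701178\left[1+4.11\,\lambda\ln\frac{0.49\,T}m\right].
\end{equation}
In an asymptotically free theory this approaches the ideal value from above, as $\ln\ln(E/\Lambda)/\ln(E/\Lambda)$.

\section{Conclusions\label{conc}}

We have computed the renormalized exponent $\alpha(E)$ sought in Ref.~\cite{WSS2}, through order $g^3$ for spinors and order $g^2$ for scalars. The suggestion that asymptotic freedom leads to the ideal exponents is confirmed, and the rate of approach is logarithmic. At sufficiently weak coupling the Bose exponent lies above its ideal value and the Fermi exponent lies below its ideal value. Interactions therefore reduce the ideal jump of $0.450$ between the two statistics.

The central values in Eq.~(\ref{data}) differ from the ideal ones by $+0.040$ and $-0.023$, which are the same signs. The second difference is within the experimental error, and no source has been modeled here, so this observation is not a fit to the data or a test of Eq.~(\ref{hyp}).

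The results are perturbative. They refer to the definition in Sec.~\ref{def}, in which particles are removed by a local absorber at rest; another removal process could change the constants of order $g^2$. The exponents of the gauge bosons themselves, and of composite hadrons, have not been computed. Since Eq.~(\ref{corr}) is a gauge invariant Euclidean correlator with a positive spectral function, the definition itself remains valid beyond weak coupling.

\end{document}
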